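\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\uD}{\widetilde{\mathcal{D}}}
\newcommand{\uG}{\widetilde{G}}
\newcommand{\Leg}{\mathcal{L}}
\newcommand{\uLeg}{\widetilde{\mathcal{L}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{coro*}{Corollary}

\title[Invariant distances on spaces of submanifolds]{Invariant distances on spaces of submanifolds and of loose Legendrians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every invariant distance on the isotopy class of a closed submanifold of codimension at least two, or on its universal cover, is bounded. This establishes a conjecture of Arlove with the optimal codimension. For two-sided hypersurfaces of closed manifolds of dimension at least four, we show that an unbounded invariant distance exists exactly when no complementary region carries the fundamental group. We also prove that invariant distances on the isotopy class of a loose Legendrian are always bounded.
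\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $N$ be a closed submanifold of a connected manifold $M$ of dimension $m$. We write $\cD(N)$ for the set of submanifolds isotopic to $N$ and $\uD(N)$ for its universal cover. The group $\Diff^c_0(M)$ of diffeomorphisms compactly isotopic to the identity acts transitively on $\cD(N)$, and its universal cover acts transitively on $\uD(N)$. A distance on either space is called \emph{invariant} if the corresponding action is isometric.

In \cite{Ar}, Arlove builds unbounded invariant distances on the universal covers of certain Legendrian isotopy classes. He attributes them to contact rigidity, and conjectures that $\cD(N)$ and $\uD(N)$ carry no such distance once the codimension of $N$ is large enough. We prove that codimension two suffices.

\begin{thm}\label{thm:main}
If $N$ has codimension at least $2$, then every invariant distance on $\cD(N)$ or on $\uD(N)$ is bounded.
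\end{thm}

Nothing is assumed about the dimensions, the fundamental groups or the normal bundle, and $M$ need not be compact. The bound is effective. Put
\[r(m,c):=\max\{m-2c+2,\,0\}.\]

\begin{coro*}
Suppose that $N$ has codimension $c\geq2$ and admits a nowhere vanishing normal vector field. Then any two elements of $\cD(N)$ are the ends of a chain $N_0,\dots,N_k\in\cD(N)$ with $N_i\cap N_{i+1}=\emptyset$ for all $i$ and $k\leq 6\,r(m,c)+4$.
\end{coro*}

For instance, $16$ steps always suffice for surfaces with trivial normal bundle in a $4$-manifold. For essential curves on a closed hyperbolic surface no such bound exists \cite{BHW}.

Theorem \ref{thm:main} fails in codimension one, and the obstruction is the fundamental group. We say that a connected open set $O\subset M$ \emph{carries} $\pi_1(M)$ if $\pi_1(O)\to\pi_1(M)$ is onto.

\begin{thm}\label{thm:hyp}
Let $N$ be a closed two-sided hypersurface of a closed connected manifold $M$ of dimension $m\geq4$. The following are equivalent.
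\begin{enumerate}
\item $\cD(N)$ admits an unbounded invariant distance.
\item $\uD(N)$ admits an unbounded invariant distance.
\item No component of $M\setminus N$ carries $\pi_1(M)$.
\end{enumerate}
The implications $(3)\Rightarrow(1)\Rightarrow(2)$ hold for all $m\geq2$.
\end{thm}

Finally we return to the contact setting. For a closed connected Legendrian $\Lambda$ in a cooriented contact manifold, let $\Leg(\Lambda)$ be its Legendrian isotopy class and $\uLeg(\Lambda)$ the universal cover. Here invariance refers to compactly supported contact isotopies.

\begin{thm}\label{thm:loose}
If $\Lambda$ is a loose Legendrian in a contact manifold of dimension at least $5$, then every invariant distance on $\Leg(\Lambda)$ or on $\uLeg(\Lambda)$ is bounded.
\end{thm}

This applies in particular to the discriminant distance of Colin and Sandon \cite{CS}. Every isotopy of a loose Legendrian is therefore homotopic, with fixed ends, to a concatenation of boundedly many embedded isotopies. A connected Legendrian of dimension at least $2$ can be made loose by a modification in an arbitrarily small ball. So in these dimensions the unboundedness found in \cite{Ar} is neither a smooth nor a formal phenomenon.

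\subsection{Discussion}
The conjecture of \cite{Ar} was motivated by the boundedness of conjugation invariant norms on many diffeomorphism groups, due to Burago, Ivanov and Polterovich \cite{BIP} and to Tsuboi \cite{Ts1,Ts2}. Boundedness of the group does not, however, imply boundedness of its homogeneous spaces. For example $\Diff_0(\mathbb{T}^3)$ is bounded \cite{BIP}, whereas $\cD(\mathbb{T}^2)$ is not, by Theorem \ref{thm:hyp}.

The arguments of \cite{BIP,Ts1,Ts2} separate a moving complex from a fixed one, and they involve complexes of dimension at most $m/2$. We let a moving copy of $N$ keep intersecting a fixed copy. As long as the intersection is transverse, the motion costs a bounded amount, however long it lasts. A very short motion also costs a bounded amount. It is thus enough to make all tangencies occur at boundedly many instants, and Proposition \ref{prop:synchro} shows that $r(m,c)$ instants suffice.

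That proposition is a rearrangement theorem in the style of Milnor \cite[\S4]{Mi}. Rearrangement for embedded cobordisms, and the vector fields we use, go back to Perron \cite{Pe} and Sharpe \cite{Sh}; see Borodzik and Powell \cite{BP}. A version for immersions is developed by Borodzik, Powell and Teichner \cite{BPT}. For surfaces in $4$-manifolds it corresponds to the familiar fact that finger moves can be performed before Whitney moves \cite{FQ}. We give a complete proof in the form we need. The distance used for Theorem \ref{thm:hyp} measures displacement in the universal cover, in the spirit of Mann and Rosendal \cite{MR}.

Loose Legendrians are known to admit contractible positive loops \cite{Liu}, so their order yields no distance. Theorem \ref{thm:loose} excludes all other sources of unboundedness. The idea of decomposing an isotopy by means of Murphy's $h$-principle \cite{Mu} is taken from Courte and Massot \cite{CM}, who apply it to open books with flexible pages.

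\subsection{Organization of the paper}
Section \ref{se:prelim} contains notation and background. Theorem \ref{thm:main} and its Corollary are proved in Section \ref{se:main}, Theorem \ref{thm:hyp} in Section \ref{se:hyp}, and Theorem \ref{thm:loose} in Section \ref{se:loose}. Section \ref{se:open} lists the cases we leave open.

\section{Preliminaries}\label{se:prelim}
Everything is smooth. A submanifold is \emph{proper} if it is a closed subset. Ambient manifolds are not required to be connected in this section, nor in the propositions of the next one.

\subsection{Isotopies and universal covers}
An \emph{isotopy} of $M$ is a path $(f_t)_{t\in[0,1]}$ of diffeomorphisms with $f_0=\id$, all supported in a common compact set. Isotopies modulo compactly supported homotopies with fixed ends form the group $\uG=\uG(M)$, the universal cover of $\Diff^c_0(M)$. For $T\in[0,1]$ we write $\widetilde f_T\in\uG$ for the class of $(f_{Tt})_{t\in[0,1]}$. Elements of $\uG$ act on subsets of $M$ through their endpoint.

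For an open set $O$ and a proper submanifold $A$ we consider two subgroups:
\begin{itemize}
\item $\uG_O$, the classes of isotopies compactly supported in $O$;
\item $\uG^A$, the classes of isotopies with $f_t(A)=A$ for all $t$.
\end{itemize}
For $s\in\uG$ we have $s\,\uG_O\,s^{-1}=\uG_{s(O)}$ and $s\,\uG^A s^{-1}=\uG^{s(A)}$.

The space $\uD(N)$ consists of the isotopies of submanifolds starting at $N$, modulo homotopies with fixed ends. The class $\widetilde N$ of the constant isotopy is fixed by $\uG^N$.

\subsection{Length functions}
A \emph{length function} on a group is a map $|\cdot|$ to $[0,+\infty]$ with $|1|=0$, $|fg|\leq|f|+|g|$ and $|f^{-1}|=|f|$. It is not assumed to be conjugation invariant. An invariant pseudo-distance $D$ on $\uD(N)$ defines the length function
\[|f|:=D(\widetilde N,f\cdot\widetilde N),\]
and $D$ is bounded if and only if $|\cdot|$ is. This function vanishes on $\uG^N$, hence
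\begin{equation}\label{eq:conj}
|h|\leq2|s|\qquad\text{for all } s\in\uG \text{ and } h\in\uG^{s(N)}.
\end{equation}
In particular \eqref{eq:conj} holds for $h\in\uG_{M\setminus s(N)}$.

An invariant distance on $\cD(N)$ pulls back to an invariant pseudo-distance on $\uD(N)$. Adding the discrete distance to an invariant pseudo-distance gives an invariant distance. It is therefore enough to prove our boundedness statements for invariant pseudo-distances on the universal covers. The same remarks apply to Legendrians.

\subsection{Fragmentation}
\begin{lem}\label{lem:frag}
Let $O_1,\dots,O_p$ be an open cover of $M$ and let $\cS:=\uG_{O_1}\cdots\uG_{O_p}$.
\begin{enumerate}
\item For every isotopy $(f_t)$ there is $\delta>0$ such that $\widetilde f_{t_1}\widetilde f_{t_0}^{\,-1}\in\cS$ whenever $0\leq t_1-t_0\leq\delta$.
\item Given submanifolds $A,A_1,A_2$ and a relatively compact open set $M'$, there is $s\in\cS$ such that $s(A)$ is transverse to $A_1$ and $A_2$ in $M'$.
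\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $X_t$ generate $(f_t)$. Choose functions $\chi_j$, compactly supported in $O_j$, whose sum is $1$ on the support of the isotopy. Let $\psi^j_t$ be the flow of $(\chi_1+\dots+\chi_j)X_t$ with $\psi^j_{t_0}=\id$, and let $\psi^0_t=\id$. Then
\[f_tf_{t_0}^{-1}=\psi^p_t=\prod_{j=1}^p(\psi^{j-1}_t)^{-1}\psi^j_t.\]
The $j$-th factor is generated by $(\psi^{j-1}_t)^*(\chi_jX_t)$. This field is supported in $O_j$ for $t-t_0$ small, uniformly in $t_0$.

(2) Choose vector fields $X_1,\dots,X_q$ spanning $TM$ along $\overline{M'}$, each compactly supported in some $O_j$, and listed by increasing $j$. Then $s_\lambda:=\exp(\lambda_1X_1)\cdots\exp(\lambda_qX_q)$ lies in $\cS$. By parametric transversality, almost every small $\lambda\in\R^q$ works.
\end{proof}

Compactly supported contact vector fields also span every tangent space. The argument of (2) thus gives general position by contact isotopies as well.

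\subsection{Loose Legendrians}
Let $(M,\xi)$ be a contact manifold of dimension $2n+1\geq5$. A connected Legendrian is \emph{loose} if it has a \emph{loose chart}. This is a Darboux box, centred at the origin of $\R^{2n+1}$, which the Legendrian meets in the product of a zigzag with a sufficiently large $(n-1)$-disc; see \cite{Mu} and \cite[\S7.7]{CE}.

A \emph{formal Legendrian embedding} is an embedding $k:\Lambda\to M$ together with a homotopy of fibrewise injective bundle maps over $k$, from $dk$ to a map onto Lagrangian subspaces of $\xi$. It is \emph{genuine} if this homotopy is constant. A family of formal Legendrian embeddings has a \emph{fixed loose chart} $Q$ if the set $k^{-1}(Q)$ and the restriction to it do not depend on the parameter, and this restriction is genuine and makes $Q$ a loose chart.

\begin{thm}[Murphy \cite{Mu}; in this form {\cite[\S2.3]{CM}}]\label{thm:murphy}
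Let $\Lambda$ be closed and connected. Consider a family of formal Legendrian embeddings of $\Lambda$ in $(M,\xi)$, parametrized by a disc $D^p$, genuine over $\partial D^p$, and with a fixed loose chart $Q$. Then it is homotopic, relative to $\partial D^p$, to a family of genuine Legendrian embeddings, through formal ones with a fixed loose chart $Q'\subset Q$.
\end{thm}

\section{Proof of Theorem \ref{thm:main}}\label{se:main}

Let $A$ and $B$ be proper submanifolds of $M$, both of codimension $c$. The proof rests on two propositions.

\begin{prop}\label{prop:synchro}
Suppose $c\geq2$. Let $(f_t)$ be an isotopy such that $A$ and $f_1(A)$ are transverse to $B$. Then $(f_t)$ is homotopic, with fixed ends, to an isotopy $(g_t)$ such that $g_t(A)$ is transverse to $B$ for all but at most $r(m,c)$ values of $t$.
\end{prop}

\begin{prop}\label{prop:transverse}
Let $(g_t)$ be an isotopy such that $g_t(A)$ is transverse to $B$ for all $t\in[t_0,t_1]$. Then $\widetilde g_{t_1}\in\uG^B\,\widetilde g_{t_0}\,\uG^A$.
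\end{prop}

Their proofs are postponed to Section \ref{se:props}. We first draw the consequences.

\begin{cor}\label{cor:length}
Let $A\subset M$ be a proper submanifold of codimension $c\geq2$, let $r=r(m,c)$, and let $\cS$ be associated with a finite open cover as in Lemma \ref{lem:frag}. If a length function on $\uG$ is at most $C_1$ on $\uG^A$ and at most $C_2$ on $\cS$, then it is at most $(r+2)C_1+(3r+2)C_2$ everywhere.
\end{cor}

\begin{proof}
Let $f\in\uG$ be represented by an isotopy compactly supported in a relatively compact open set $M'$. By Lemma \ref{lem:frag}(2) there is $s\in\cS$ such that $B:=s(A)$ is transverse to $A$ and to $f(A)$ in $M'$. Apply Proposition \ref{prop:synchro} in the manifold $M'$. We obtain a representative $(g_t)$ of $f$ with at most $r$ exceptional times.

Surround each exceptional time by an interval so short that Lemma \ref{lem:frag}(1) applies. On the complementary intervals, of which there are at most $r+1$, apply Proposition \ref{prop:transverse} in $M'$. The factors in $\uG^A$ accumulate on the right, so
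\[f\in\uG^B\,(\cS\,\uG^B)^r\,\uG^A.\]
Since $\uG^B=s\,\uG^As^{-1}$, the elements of $\uG^B$ have length at most $C_1+2C_2$. Hence $|f|\leq(r+1)(C_1+2C_2)+rC_2+C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $|\cdot|$ be the length function of an invariant pseudo-distance on $\uD(N)$. Every point of $M$ is missed by some $s(N)$ with $s\in\uG$. As $N$ is compact, there are $s_1,\dots,s_p\in\uG$ such that the sets $O_j:=M\setminus s_j(N)$ cover $M$. By \eqref{eq:conj}, Corollary \ref{cor:length} applies to $A=N$ with $C_1=0$ and $C_2=2\sum_j|s_j|$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $|f|\in[0,+\infty]$ be the least number of steps of a chain from $N$ to $f(N)$. This is a length function which vanishes on $\uG^N$. The normal vector field provides $s\in\uG$ with $s(N)\cap N=\emptyset$, so that $|s|\leq1$. Apply Corollary \ref{cor:length} to the cover by $M\setminus N$ and $M\setminus s(N)$, with $C_1=0$ and $C_2=2$.
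\end{proof}

\subsection{Proof of Propositions \ref{prop:synchro} and \ref{prop:transverse}}\label{se:props}
We work in $W:=M\times[0,1]$, whose second coordinate is denoted by $t$. The \emph{trace} of $A$ under an isotopy $(f_t)$ is the submanifold
\[\cA:=\{(f_t(x),t)\mid x\in A,\ t\in[0,1]\}.\]
We also put $\cB:=B\times[0,1]$. By linear algebra, $f_T(A)$ is transverse to $B$ if and only if $\cA$ is transverse to $\cB$ along $\{t=T\}$ and $T$ is a regular value of $t|_{\cA\cap\cB}$.

\begin{proof}[Proof of Proposition \ref{prop:transverse}]
Let $\cA$ be the trace of $A$ under $(g_t)$. Near each point of $M\times[t_0,t_1]$ there is a vector field $Z$ with $dt(Z)=1$ which is tangent to both $\cA$ and $\cB$. Outside a compact set we may take $Z=\partial_t$. A partition of unity gives a global such field $\partial_t+X_t$, with $X_t$ compactly supported.

The flow $h_t$ of $X_t$, with $h_{t_0}=\id$, preserves $B$ and sends $g_{t_0}(A)$ to $g_t(A)$. Thus $k_t:=g_{t_0}^{-1}h_t^{-1}g_t$ starts at the identity and preserves $A$. Since $g_t=h_tg_{t_0}k_t$ for all $t\in[t_0,t_1]$, the result follows.
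\end{proof}

From now on $(f_t)$ is as in Proposition \ref{prop:synchro}. We make it stationary near $t=0$ and $t=1$. Outside a compact subset of $M\times(0,1)$, the submanifolds $\cA$ and $\cB$ are then transverse and tangent to $\partial_t$. After a small homotopy of $(f_t)$ with fixed ends, they are transverse everywhere. Their intersection $Y$ has dimension
\[y:=m+1-2c.\]
If $y<0$ there is nothing more to prove. We assume $y\geq0$, so that $r(m,c)=y+1$.

Call $\tau:W\to[0,1]$ \emph{admissible} if it equals $t$ outside a compact subset of $M\times(0,1)$, and if $\tau$, $\tau|_\cA$ and $\tau|_\cB$ have no critical point. Two admissible functions are \emph{equivalent} if they are joined by a smooth path of admissible functions, all equal to $t$ outside a common such compact set. The first lemma turns a deformation of the time function into a homotopy of the isotopy.

\begin{lem}\label{lem:straight}
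If $\tau$ is equivalent to $t$, then $(f_t)$ is homotopic with fixed ends to an isotopy $(g_t)$ such that $g_T(A)$ is transverse to $B$ for every regular value $T$ of $\tau|_Y$.
\end{lem}

\begin{proof}
Let $(\tau_s)$ be a path from $\tau_0=t$ to $\tau_1=\tau$. Choose vector fields $Z_s$ tangent to $\cA$ with $d\tau_s(Z_s)=1$, depending smoothly on $s$. The flow $\Theta^\cA_s$ of $-(\partial_s\tau_s)Z_s$ is compactly supported in $M\times(0,1)$. It preserves $\cA$ and satisfies $\tau_s\circ\Theta^\cA_s=t$. Define $\Theta^\cB_s$ in the same way using $\cB$.

Let $F(x,t)=(f_t(x),t)$ and $F_s:=(\Theta^\cB_s)^{-1}\circ\Theta^\cA_s\circ F$. Then $t\circ F_s=t$, and $F_s=F$ outside a compact subset of $M\times(0,1)$. So $F_s(x,t)=(f^s_t(x),t)$ for a homotopy $(f^s_t)$ of isotopies with fixed ends. Put $g_t:=f^1_t$.

The trace of $A$ under $(g_t)$ is $(\Theta^\cB_1)^{-1}(\cA)$. Hence $\Theta^\cB_1$ carries this trace to $\cA$, the submanifold $\cB$ to itself, and the function $t$ to $\tau$. The claim follows.
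\end{proof}

Suppose now that $\tau$ is admissible and that $\tau|_Y$ is a Morse function. The words \emph{critical point}, \emph{critical value} and \emph{index} will refer to $\tau|_Y$. There are finitely many critical points. When $y=0$, every point of $Y$ is critical of index $0$.

\begin{lem}\label{lem:normal}
Near a critical point $p$ of index $k$ there are coordinates
\[(x^-,x^+,u,v)\in\R^k\times\R^{y-k}\times\R^c\times\R^c\]
centred at $p$ in which $\cA=\{u=0\}$, $\cB=\{v=0\}$ and
\[\tau=\tau(p)-|x^-|^2+|x^+|^2+u_1+v_1.\]
\end{lem}

\begin{proof}
Choose coordinates $(x,u,v)$ in which $\cA$ and $\cB$ have the stated form and $x$ is a Morse chart on $Y$. Write $\tau=\tau(x,0,0)+U+V$ with
\[U=\tau(x,u,v)-\tau(x,0,v),\qquad V=\tau(x,0,v)-\tau(x,0,0).\]
Then $U$ vanishes on $\cA$ and $V$ vanishes on $\cB$. At $p$ we have $dU=\partial_u\tau\,du$ and $dV=\partial_v\tau\,dv$. Both are non-zero, because $\tau|_\cB$ and $\tau|_\cA$ are regular at $p$. After permuting the $u_i$ and the $v_i$, we may take $U$ and $V$ as new coordinates in place of $u_1$ and $v_1$.
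\end{proof}

Call a vector field $X$ on $W$ \emph{adapted} to $\tau$ if it has the following properties:
\begin{itemize}
\item it is tangent to $\cA$ and to $\cB$;
\item it equals $\partial_t$ outside a compact subset of $M\times(0,1)$;
\item $X\tau>0$ away from the critical points;
\item near each critical point, in a chart as in Lemma \ref{lem:normal},
\begin{equation}\label{eq:model}
X=-x^-\partial_{x^-}+x^+\partial_{x^+}+|u|^2\partial_{u_1}+|v|^2\partial_{v_1}.
\end{equation}
\end{itemize}
The model \eqref{eq:model} is tangent to $\cA$ and $\cB$ and satisfies $X\tau=2|x|^2+|u|^2+|v|^2$. So adapted fields exist, by a partition of unity. In each time direction, a trajectory either reaches $\partial W$ or converges to a critical point.

In the model, the points converging to $p$ in positive time and in negative time form respectively the sets
\begin{equation}\label{eq:membranes}
\begin{aligned}
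&\{x^+=0,\quad u_1\leq0,\quad v_1\leq0,\quad u_i=v_i=0\text{ for }i\geq2\},\\
&\{x^-=0,\quad u_1\geq0,\quad v_1\geq0,\quad u_i=v_i=0\text{ for }i\geq2\}.
\end{aligned}
\end{equation}

For the next two lemmas, fix a critical point $q$ of index $l$ and value $\beta$, and a regular value $\alpha\in(0,\beta)$. Assume that
\begin{equation}\label{eq:hyp}
\text{every critical point with value in }(\alpha,\beta)\text{ has index at least }l.
\end{equation}
The following lemma is the only place where the hypothesis $c\geq2$ is used.

\begin{lem}\label{lem:generic}
There is an adapted vector field for which every non-constant trajectory converging to $q$ in positive time crosses the level $\{\tau=\alpha\}$.
\end{lem}

\begin{proof}
Start with any adapted field $X$. Choose $b\in(\alpha,\beta)$ close to $\beta$, with no critical value in $[b,\beta)$, and let $L=\{\tau=b\}$. Consider two subsets of $L$:
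\begin{itemize}
\item $F$, the points converging to $q$ in positive time;
\item $E$, the points whose backward trajectory does not reach the level $\alpha$.
\end{itemize}
The set $F$ is compact by \eqref{eq:membranes}. The set $E$ is closed, and it is compact because $X=\partial_t$ outside a compact set. By \eqref{eq:hyp}, every point of $E$ converges in negative time to a critical point of index at least $l$.

The submanifolds $\cA$ and $\cB$ divide $L$ into four strata. In each stratum, $E$ and $F$ are countable unions of submanifolds. Their dimensions are bounded as follows, by \eqref{eq:membranes}.
\[
\begin{array}{l|c|c|c}
\text{stratum}&\text{dimension}&F&E\\\hline
L\cap Y&y-1&l-1&y-l-1\\
L\cap(\cA\setminus\cB),\ \ L\cap(\cB\setminus\cA)&m-c&l&y-l\\
L\setminus(\cA\cup\cB)&m&l+1&y-l+1
\end{array}
\]
Since $c\geq2$, we have
\[y-2<y-1,\qquad y=m+1-2c<m-c,\qquad y+2=m+3-2c<m.\]
In every row the last two entries thus add up to less than the first.

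We move $F$ off $E$ by a compactly supported isotopy of $L$ preserving the strata, treating the rows from top to bottom. Let $S$ be the current stratum. The intersection has already been removed from $\overline S\setminus S$, so $E\cap F\cap S$ is compact. Along this set, $TS$ is spanned by finitely many compactly supported vector fields tangent to all the strata. By the dimension count, a small generic composition of their flows removes the intersection in $S$. The disjointness obtained earlier persists, since $E$ and $F$ are compact.

Finally, the flow of $X/(X\tau)$ identifies a thin slab $\{b\leq\tau\leq b+\varepsilon\}$ with $L\times[b,b+\varepsilon]$, compatibly with $\cA$ and $\cB$. We insert the isotopy there by adding to $X$ a field tangent to the levels. The new field is adapted. It has the same set $E$, and its set $F$ is the image of the old one under the isotopy. Hence $E\cap F=\emptyset$.
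\end{proof}

\begin{lem}\label{lem:lower}
For every $\gamma\in(\alpha,\beta)$ there is an admissible function $\tau'$, equivalent to $\tau$ and with the same critical points, such that $\tau'=\tau-(\beta-\gamma)$ near $q$ and $\tau'=\tau$ near the other critical points.
\end{lem}

\begin{proof}
Take $X$ from Lemma \ref{lem:generic}. Choose $\beta'\in(\beta,1)$ with no critical value in $(\beta,\beta']$. We work in the slab $\Sigma=\{\alpha\leq\tau\leq\beta'\}$, and trajectories are understood to be maximal in $\Sigma$. Let $K$ be the union of $q$ and of the trajectories converging to $q$ in either direction. Each of these has its other end on $\partial\Sigma$. Together with \eqref{eq:membranes}, this shows that $K$ is compact and contains no other zero of $X$.

\textbf{First step:} every neighborhood $O$ of $K$ contains an open neighborhood of $K$ which is a union of trajectories.

We may assume that $O$ is open, and that $\overline O$ is compact and contains no zero other than $q$. If the claim fails, there are trajectory segments in $\overline O$ joining points $z_i\to z\in K$ to points $z_i'\to z'\in\overline O\setminus O$. If their durations are bounded, then $z'$ lies on the trajectory of $z$. Otherwise an infinite half-trajectory of $z'$ stays in $\overline O$, and so converges to $q$. In both cases $z'\in K$, a contradiction.

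\textbf{Second step:} there is a compactly supported function $\mu:\Sigma\to[0,1]$ with $X\mu=0$, equal to $1$ near $K$ and to $0$ near the other zeros of $X$.

Let $O_1$ be an open neighborhood of $K$ which is a union of trajectories, and whose closure is compact and contains no zero other than $q$. Every trajectory in $O_1\setminus K$ runs from the level $\alpha$ to the level $\beta'$. On the level $\alpha$, choose a function $\mu_0$ with values in $[0,1]$, compactly supported in $O_1$ and equal to $1$ near $K$. Extend it to a function $\mu$ on $O_1$, constant along trajectories and equal to $1$ on $K$.

By the first step, $\mu=1$ on an open neighborhood $O_2$ of $K$ which is a union of trajectories and is relatively compact in $O_1$. In particular $\mu$ is smooth. Outside $O_2$, it vanishes off the trajectories issued from the compact set $\operatorname{supp}\mu_0\setminus O_2$. These all reach the level $\beta'$, so their union is compact. Thus $\mu$ has compact support in $O_1$, and we extend it by zero.

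\textbf{Third step.} Since $\beta-\gamma<\beta-\alpha$, there is a function $\rho$, compactly supported in $(\alpha,\beta')$, with $\rho=\beta-\gamma$ near $\beta$ and $\rho'<1$ everywhere. For $s\in[0,1]$ put $\tau_s:=\tau-s\,\mu\,\rho(\tau)$, extended by $\tau$ outside $\Sigma$. Then
\[X\tau_s=\big(1-s\,\mu\,\rho'(\tau)\big)\,X\tau,\]
which is positive away from the zeros of $X$. Near these zeros, $\tau_s-\tau$ is constant. As $X$ is tangent to $\cA$, $\cB$ and $Y$, each $\tau_s$ is admissible and has the same critical points as $\tau$. We take $\tau'=\tau_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:synchro}]
A small compactly supported perturbation $\tau$ of $t$ is admissible, equivalent to $t$, and Morse on $Y$. Choose numbers
\[0<\alpha_0<\gamma_0<\alpha_1<\gamma_1<\dots<\alpha_y<\gamma_y\]
smaller than all its critical values. For $l=0,1,\dots,y$ in turn, lower the critical points of index $l$ to the level $\gamma_l$, one at a time, using Lemma \ref{lem:lower} with $\alpha=\alpha_l$. Condition \eqref{eq:hyp} holds, because the points of smaller index already lie below $\alpha_l$.

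The resulting function is equivalent to $t$ and has at most $y+1=r(m,c)$ critical values on $Y$. Lemma \ref{lem:straight} concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:hyp}}\label{se:hyp}

The implication $(1)\Rightarrow(2)$ was noted in Section \ref{se:prelim}. The other two are Propositions \ref{prop:tree} and \ref{prop:bounded} below. Throughout, $M$ is closed and connected and $N$ is a closed two-sided hypersurface.

Let $\pi:\widehat M\to M$ be the universal cover. For $N'\in\cD(N)$, let $T_{N'}$ be the graph whose vertices are the components of $\widehat M\setminus\pi^{-1}(N')$ and whose edges are the components of $\pi^{-1}(N')$. It is a tree, since each component of $\pi^{-1}(N')$ separates $\widehat M$. Send each point of $\widehat M$ to the corresponding vertex, or to the midpoint of the corresponding edge. Let $\delta_{N'}$ be the pull-back of the tree metric by this map, and put
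\[D(N',N''):=\sup_{x,x'\in\widehat M}\big|\delta_{N'}(x,x')-\delta_{N''}(x,x')\big|.\]

\begin{prop}\label{prop:tree}
The function $D$ is an invariant distance on $\cD(N)$. If $m\geq2$ and no component of $M\setminus N$ carries $\pi_1(M)$, then $D$ is unbounded.
\end{prop}

\begin{proof}
Symmetry and the triangle inequality are clear. The function $\delta_{N'}$ determines $N'$, since $\pi^{-1}(N')$ is the set of points $x$ such that $\delta_{N'}(x,\cdot)$ does not vanish near $x$. Given an isotopy $(f_t)$, let $\widehat f$ be the endpoint of its lift starting at the identity. Then
\[\delta_{f_1(N')}(\widehat fx,\widehat fx')=\delta_{N'}(x,x'),\]
which proves invariance.

Lift a Riemannian metric to $\widehat M$. Distinct components of $\pi^{-1}(N)$ are at distance bounded below, and $\widehat f$ moves points by a bounded distance. So $\delta_N(x,\widehat fx)$ is bounded in $x$, and $D(N,f_1(N))$ is finite.

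The group $\pi_1(M)$ acts on $T_N$, and it inverts no edge because $N$ is two-sided. The stabilizer of a vertex is the image of the fundamental group of a component of $M\setminus N$. Under our hypothesis no vertex is fixed. Hence $T_N$ has infinite diameter, for otherwise its centre would provide a fixed vertex.

Take $x,x'$ in one component of $\widehat M\setminus\pi^{-1}(N)$ and $x''\in\widehat M$ with $\delta_N(x,x'')$ as large as we wish, in such a way that $\pi(x')$ and $\pi(x'')$ differ from $\pi(x)$. Since $m\geq2$, there is a path from $x'$ to $x''$ avoiding the fibre of $x$. Push $\pi(x')$ along its projection by an isotopy $(f_t)$ fixing $\pi(x)$. Then $\widehat fx=x$ and $\widehat fx'=x''$, so $\delta_{f_1(N)}(x,x'')=0$. Therefore $D(N,f_1(N))\geq\delta_N(x,x'')$.
\end{proof}

\begin{prop}\label{prop:bounded}
If $m\geq4$ and a component $M_1$ of $M\setminus N$ carries $\pi_1(M)$, then every invariant pseudo-distance on $\uD(N)$ is bounded.
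\end{prop}

Fix such a pseudo-distance and its length function $|\cdot|$. Call an open set $O\subset M$ \emph{cheap} if $|\cdot|$ is bounded on $\uG_O$. The set $M\setminus N$ is cheap. An open set which can be isotoped into a cheap set is cheap, and so is a finite disjoint union of cheap sets. We must show that $M$ is cheap.

\begin{lem}\label{lem:cheap}
Let $V\subset M$ be open, let $A$ be a proper submanifold of $V$ of codimension at least $2$, and let $U\subset V$ be an open neighborhood of $A$. If $U$ and $V\setminus A$ are cheap, then so is $V$.
\end{lem}

\begin{proof}
Let $(h_t)$ be an isotopy of $V$ preserving $A$. Cut off its vector field to one which is compactly supported in $U$ and unchanged near $A$, and let $(g_t)$ be the resulting flow. By compactness, $g_t=h_t$ on a neighborhood of $A$ for all $t$. So $(g_t^{-1}h_t)$ is compactly supported in $V\setminus A$.

It follows that the pull-back of $|\cdot|$ to $\uG(V)$ is bounded on $\uG(V)^A$. Now apply Corollary \ref{cor:length} in $V$ to the cover by $U$ and $V\setminus A$.
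\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
Choose a self-indexing Morse function $\phi$ on $M$ with a single local maximum, together with a gradient-like vector field. Put $V_k:=\{\phi>k-\frac12\}$, so that $V_0=M$. We show by descending induction on $k\leq m-1$ that $V_k$ is cheap.

The closure of $V_{m-1}$ consists of a ball and of $1$-handles. Move the ball into $M_1$. Since $M_1$ carries $\pi_1(M)$, the cores of the $1$-handles are homotopic to arcs in $M_1$, with fixed ends and outside the ball. Since $m\geq4$, general position replaces this homotopy by an ambient isotopy. Shrinking the handles onto their cores, we have isotoped $V_{m-1}$ into $M_1$. So $V_{m-1}$ is cheap.

Let $k\leq m-2$ and suppose that $V_{k+1}$ is cheap. The stable manifolds of the critical points of index $k$ meet $\overline{V_k}$ in disjoint $k$-discs. Choose disjoint tubular neighborhoods $e_j:D^k\times\R^{m-k}\to\overline{V_k}$ of these discs, with $e_j^{-1}(\partial V_k)=\partial D^k\times\R^{m-k}$, and put
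\[A=\bigcup_je_j(\mathring D^k\times0),\qquad
T=\bigcup_je_j(\mathring D^k\times D^{m-k}),\qquad
U=\bigcup_je_j(\mathring D^k\times2\mathring D^{m-k}).\]
We check three facts.
\begin{itemize}
\item \emph{$U$ is cheap.} Each of its components lies in an embedded compact product of discs, which can be shrunk and moved off $N$.
\item \emph{$V_k\setminus T$ is cheap.} Its closure is compact and misses the stable manifolds of all critical points of index at most $k$. So the gradient flow carries it into $V_{k+1}$ in finite time.
\item \emph{$V_k\setminus A$ is cheap.} Any compact subset of $V_k\setminus A$ is pushed off $T$ by an element of $\uG_U$, namely a cut-off radial expansion in the factors $\R^{m-k}$. Hence $\uG_{V_k\setminus A}\subset\uG_U\,\uG_{V_k\setminus T}\,\uG_U$.
\end{itemize}
As $A$ is proper in $V_k$ and has codimension $m-k\geq2$, Lemma \ref{lem:cheap} shows that $V_k$ is cheap.
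\end{proof}

\section{Application to invariant distances on $\uLeg$}\label{se:loose}

In this section $\Lambda$ is a closed connected loose Legendrian in $(M^{2n+1},\xi)$, with $n\geq2$. We denote by $\widetilde{\mathcal G}$ the group of compactly supported contact isotopies up to homotopy with fixed ends, and by $\widetilde\Lambda\in\uLeg(\Lambda)$ the class of the constant isotopy. An element of $\widetilde{\mathcal G}$ is \emph{supported off} a closed set if it has a representative compactly supported in the complement of that set. We fix an invariant pseudo-distance $D$ and put $|\varphi|:=D(\widetilde\Lambda,\varphi\cdot\widetilde\Lambda)$.

Let $Q$ be a closed loose chart for $\Lambda$, with centre $x_0$. Cutting off the dilations $(q,p,z)\mapsto(\varepsilon q,\varepsilon p,\varepsilon^2z)$ gives contact isotopies, supported in any prescribed neighborhood of $Q$, which move $Q$ into an arbitrarily small neighborhood of $x_0$. We call them \emph{contractions}.

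Using general position and inverse contractions, choose $\sigma,\sigma'\in\widetilde{\mathcal G}$ such that $B:=\sigma(\Lambda)$ and $B':=\sigma'(\Lambda)$ are disjoint from each other and from $\Lambda\cup Q$. Put $C:=2\max\{|\sigma|,|\sigma'|\}$. As in \eqref{eq:conj},
\begin{equation}\label{eq:off}
|a|\leq C\quad\text{whenever $a$ is supported off $B$ or off $B'$.}
\end{equation}
Theorem \ref{thm:loose} follows from the next two propositions, which give $|\varphi|\leq9C$ for all $\varphi\in\widetilde{\mathcal G}$.

\begin{prop}\label{prop:fixchart}
For every $\varphi\in\widetilde{\mathcal G}$ there is $\psi\in\widetilde{\mathcal G}$, supported off $Q$, with $\psi(\Lambda)\cap B=\emptyset$ and $|\varphi|\leq|\psi|+6C$.
\end{prop}

\begin{proof}
Let $(\varphi_t)$ represent $\varphi$. By general position there is $s$, supported off $B'$, such that $s(B)$ misses the path $t\mapsto\varphi_t(x_0)$. Cutting off the Hamiltonian of $(\varphi_t)$ near this path, we get a contact isotopy $(a_t)$ supported off $s(B)$, with $a_t=\varphi_t$ near $x_0$ for all $t$. Its class satisfies $|a|\leq2|s|+C\leq3C$ by \eqref{eq:off}.

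The isotopy $(a_t^{-1}\varphi_t)$ is the identity on a neighborhood of $x_0$. Let $g$ be a contraction, supported off $B$, which moves $Q$ into this neighborhood. Then $g^{-1}a^{-1}\varphi g$ is supported off $Q$.

By general position again there is $s'$, supported off $B'\cup Q$, such that $\psi:=s'g^{-1}a^{-1}\varphi g$ satisfies $\psi(\Lambda)\cap B=\emptyset$. The estimate follows from $|g|\leq C$ and $|s'|\leq C$.
\end{proof}

\begin{prop}\label{prop:three}
If $\psi$ is supported off $Q$ and $\psi(\Lambda)\cap B=\emptyset$, then
\[\psi\cdot\widetilde\Lambda=a_3a_2a_1\cdot\widetilde\Lambda\]
with $a_1,a_3$ supported off $B$ and $a_2$ supported off $B'$. In particular $|\psi|\leq3C$.
\end{prop}

\begin{proof}
\textbf{First step: a smooth decomposition.} Let $(\psi_t)$ be a representative supported off $Q$. Apply Proposition \ref{prop:synchro} in $M\setminus Q$ to $A=\Lambda\setminus Q$ and $B$. Here transverse means disjoint, and $r(2n+1,n+1)=1$. We get a homotopy with fixed ends, supported off $Q$, from $(\psi_t)$ to a smooth isotopy $(f_t)$ such that $f_t(\Lambda)$ misses $B$ except possibly at one time $t_*\in(0,1)$.

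Perturbing $(f_t)$ near $t_*$, away from $B\cup Q$, we may assume that $f_{t_*}(\Lambda)$ misses $B'$. Choose $t_1<t_*<t_2$ such that $f_t(\Lambda)$ misses $B'$ for all $t\in[t_1,t_2]$.

\textbf{Second step: formal data.} Restricted to $\Lambda$, the homotopy is a square of embeddings, constant on $\Lambda\cap Q$. It consists of Legendrian embeddings along three sides, the fourth side being $(f_t|_\Lambda)$. By the homotopy lifting property, it underlies a square of formal Legendrian embeddings, genuine on those three sides and with fixed loose chart $Q$.

The times $t_1,t_2$ cut the fourth side into three paths $\gamma_1,\gamma_2,\gamma_3$, which miss $B$, $B'$ and $B$ respectively. The two break points miss both $B$ and $B'$.

\textbf{Third step: the $h$-principle.} We apply Theorem \ref{thm:murphy} finitely many times. After each application we replace the loose chart by the smaller one it provides. That chart is fixed for all the families constructed so far.

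With $p=0$, in $M\setminus(B\cup B')$, we obtain paths $\eta_1,\eta_2$ of formal Legendrian embeddings from the two break points to genuine ones. The concatenations
\[\gamma_1*\eta_1,\qquad \eta_1^{-1}*\gamma_2*\eta_2,\qquad \eta_2^{-1}*\gamma_3\]
have genuine ends and miss $B$, $B'$ and $B$ respectively. With $p=1$, in the complement of the relevant submanifold, we deform each of them with fixed ends to a Legendrian isotopy.

The concatenation of these three Legendrian isotopies is homotopic to $(\psi_t|_\Lambda)$, with fixed ends, through formal Legendrian embeddings with a fixed loose chart. With $p=2$, in $M$, we make this homotopy genuine. So the concatenation represents $\psi\cdot\widetilde\Lambda$.

Finally, extend its three pieces to contact isotopies $a_1,a_2,a_3$, supported off $B$, $B'$ and $B$ respectively.
\end{proof}

\section{Towards the remaining cases}\label{se:open}

In the smooth setting, our classification leaves out one-sided hypersurfaces, and the implication $(2)\Rightarrow(3)$ of Theorem \ref{thm:hyp} is not proved in dimension $3$. The proof of Proposition \ref{prop:bounded} only needs the handlebody $V_{m-1}$ to be isotopic into $M\setminus N$. In dimension $3$ it therefore covers every surface disjoint from one handlebody of a Heegaard splitting. For other surfaces, a homotopy of arcs can no longer be replaced by an isotopy.

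In the contact setting, Theorem \ref{thm:loose} does not cover stabilized Legendrian knots, for which Theorem \ref{thm:murphy} is not available. Nor do our results address the question of \cite[\S6]{Ar} on conjugation invariant norms on $\widetilde{\mathcal G}$. They do show where the smooth and the Legendrian theories part. For any closed Legendrian $\Lambda$ of positive dimension, Proposition \ref{prop:synchro} gathers all crossings with a fixed copy of $\Lambda$ at a single instant, by a homotopy through smooth isotopies. For the orderable classes of \cite{Ar}, no bounded number of instants can suffice for a homotopy through Legendrian isotopies.

\end{document}
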